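\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sinc}{\operatorname{sinc}}
\begin{document}

\title{When can a suitable preparation make electronic coherence in
electron transfer reactions observable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electronic coherence in adiabatic electron transfer is examined for all
initial states of a harmonic bath and all time-dependent bias fields.
We show that its observability is decided by one parameter $g$, which for
an ohmic bath equals $4\lambda\omega_c^2/\Delta^3$. Here $\lambda$ is the
reorganization energy, $\omega_c$ the bath cutoff and $\Delta$ the tunnel
splitting. For small $g$, the least attainable deviation from a free
oscillation over one period is of exact order $g$. For large $g$, the
largest population that can be transferred in one period is of order
$g^{-1/2}$, up to a logarithm. The limit $g\sim1$ is reached by releasing
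the bath from a stiffened potential. The shifted thermal preparations
proposed earlier are shown to fail at a reorganization energy smaller by
a factor of order $\Delta/\omega_c$ or more. All bounds refer to the exact
spin-boson dynamics.
\end{abstract}

\maketitle

\section{Introduction}

An electron placed on one site of an isolated symmetric two-site molecule
oscillates between the sites. In a polar solvent this motion is rarely
seen. Part of the reason lies in the state of the solvent when the
electron transfer (ET) begins, and that part is under experimental
control. One would like to know how much can be gained by such control,
and what obstacle remains when it is used as well as possible.

Lucke, Mak, Egger, Ankerhold, Stockburger and Grabert \cite{lucke} showed
that the gain can be large. They shifted the thermal distribution of the
bath polarization to the crossing point of the Marcus parabolas and found
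pronounced oscillations of the electronic populations, both for a static
bath and in path integral simulations. They reported similar effects for
many parameter sets with $\Delta\gtrsim\omega_c$, but left the range of
observability undetermined. Shifted preparations had been considered
earlier for nonadiabatic ET \cite{coalson}. Later simulations of sub-ohmic
baths found oscillations at strong coupling and a marked dependence on the
initial polarization \cite{nalbach,kast,otterpohl}. For isolated
molecules, a narrow nuclear wavepacket is known to favor electronic
coherence \cite{vacher}, and laser control of decoherence has been explored
for vibronic models \cite{hu,palacino}. A rigorous fidelity bound for the
driven spin-boson model is available when the bath starts in thermal
equilibrium \cite{funo}. These studies concern particular families of
initial states. We know of none that limits what an arbitrary state of the
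bath can achieve.

In this paper we optimize over all bath states and all bias fields. We
give a preparation that produces oscillations of full amplitude in a range
of couplings where every shifted thermal preparation fails. We then prove
that no preparation extends this range by more than a constant factor. The
obstruction is that the polarization at different times cannot be sharp in
the same state. It is present even at zero temperature and for unlimited
squeezing or driving.

Section~\ref{sec:results} develops a simple picture of the adiabatic regime
and states the four bounds that make up our result. They are derived in
Section~\ref{sec:theory}. Section~\ref{sec:nonad} describes briefly what
carries over to nonadiabatic ET.

\section{Limits of Coherence in Adiabatic Electron Transfer}
\label{sec:results}

\subsection{Shifted Preparations}

With $\hbar=k_B=1$ and
$\sigma_z=|L\rangle\langle L|-|R\rangle\langle R|$, the spin-boson
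Hamiltonian \cite{leggett} reads
\begin{equation}
H(t)=-\frac{\Delta}{2}\sigma_x+\frac{\epsilon(t)+B}{2}\,\sigma_z+H_B,
\qquad H_B=\frac12\sum_k(p_k^2+\omega_k^2x_k^2),
\qquad B=\sum_kc_kx_k .
\end{equation}
The operator $B$ is the solvent contribution to the energy gap
($2\mu{\cal E}$ in Ref.~\cite{lucke}). The bias $\epsilon(t)$ includes any
external field and may be any locally integrable real function. The number
of modes is finite but arbitrary. No constant below depends on it, so the
bounds hold in the usual limit of a continuous spectral density
$J(\omega)=(\pi/2)\sum_k(c_k^2/\omega_k)\delta(\omega-\omega_k)$.
The reorganization energy is $\lambda=\sum_kc_k^2/2\omega_k^2$.

We characterize the bath by
\begin{equation}
M=\sum_kc_k^2=\frac2\pi\int_0^\infty d\omega\,\omega J(\omega),\qquad
\overline{f(\omega)}=\frac1M\sum_kc_k^2f(\omega_k),\qquad
\omega_b=\bigl(\overline{\omega^5}\bigr)^{1/5},
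\end{equation}
and introduce the dimensionless coupling
\begin{equation}
g=M/\Delta^3 .
\end{equation}
For the ohmic bath, $J=2\pi\alpha\omega e^{-\omega/\omega_c}$, one has
$\lambda=2\alpha\omega_c$, $M=4\lambda\omega_c^2$ and
$\omega_b=2520^{1/5}\omega_c\approx4.8\,\omega_c$.
Except in Section~\ref{sec:nonad}, we assume
\begin{equation}\label{adiab}
\omega_b\le5\Delta ,
\end{equation}
which covers every ohmic bath with $\Delta\ge\omega_c$. The shape of $J$ is
otherwise free. The letters $c$ and $C$ denote positive numerical
constants, which may change from line to line but are independent of all
parameters, states and fields. The site populations are $P_L$ and
$P_R=1-P_L$.

In a shifted preparation the electron starts in $|L\rangle$, and the bath
is in a thermal state of $H_B$ displaced arbitrarily in phase space. Its
temperature $T=1/\beta$ is also arbitrary. This class contains the
preparations of Ref.~\cite{lucke}. A displacement leaves the variance of
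the gap unchanged,
\begin{equation}
\sigma_B^2=M\,\overline{\coth(\beta\omega/2)/2\omega},
\end{equation}
and for the ohmic bath
$\lambda\max(2T,\omega_c)\le\sigma_B^2\le\lambda(2T+\omega_c)$.

The electron oscillates only if the gap is within about $\Delta$ of zero.
When $\sigma_B\gg\Delta$, a fraction of order $\Delta/\sigma_B$ of the
ensemble meets this condition, wherever the distribution is centered. The
exact dynamics obeys the corresponding bound. \emph{For every shifted
preparation and every field,}
\begin{equation}\label{A}
P_R(t)\le C(1+\Delta t)^4\,\frac{\Delta}{\sigma_B}.
\end{equation}
Thus shifting the bath ceases to give visible oscillations after the
release once $\lambda\gg\Delta^2/\max(T,\omega_c)$.

\subsection{Stiffened Preparations}

To go further, the distribution must be made narrower. Consider a bath
that has equilibrated in a precursor state with a stiffer restoring force
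on the polarization,
\begin{equation}\label{stiff}
\rho(0)\propto|L\rangle\langle L|\,
\exp\Bigl[-\beta\Bigl(H_B+\frac{\Omega^2}{2M}B^2\Bigr)\Bigr].
\end{equation}
The extra force is absent for $t>0$. We call this a stiffened preparation.
It is a many-mode form of squeezing by a sudden change of frequency
\cite{janszky}.

Since $[B,\dot B]=iM$, the gap moves at short times like a particle of mass
$1/M$. A narrow packet spreads quickly, and the best compromise over a time
$\tau$ has a variance of order $M\tau$. This suggests the choice
$\Omega=1/\tau$. \emph{For $\epsilon=0$, any $\tau\ge\pi/\Delta$, and the
preparation (\ref{stiff}) with $\Omega=1/\tau$,}
\begin{equation}\label{B}
\bigl|P_L(t)-\cos^2(\Delta t/2)\bigr|\le
3g\,(\Delta\tau)^2\bigl[1+(2T+\omega_b)\tau\bigr]
\qquad(0\le t\le\tau).
\end{equation}
No field is needed during the reaction. For $T\le\Delta$, the error over $N$
periods is at most $CgN^3$. It is at most $CgN^2$ as long as $T$ and
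$\omega_b$ do not exceed $1/\tau$.

For $T\le\Delta$, oscillations of full amplitude therefore occur whenever
$\lambda\ll\Delta^3/\omega_c^2$. This exceeds the limit for shifted
preparations by a factor of order $\Delta/\omega_c$ at $T=0$, and of order
$(\Delta/\omega_c)^2$ at $T=\Delta$. As an example, take
$\lambda=\Delta^{5/2}\omega_c^{-3/2}$ and let $\omega_c/\Delta\to0$. Over
any fixed number of periods, Eq.~(\ref{A}) gives $P_R\to0$ for all shifted
preparations, whereas Eq.~(\ref{B}) gives $P_L\to\cos^2(\Delta t/2)$.

\subsection{Arbitrary Preparations}

The estimate $M\tau$ is the standard quantum limit for a free mass
\cite{caves}. With $\tau\sim1/\Delta$ it gives a width
$\Delta g^{1/2}$, and hence a resonant fraction $g^{-1/2}$ for large $g$.
This reasoning is only a guide. Contractive states are known to evade that
limit \cite{yuen}, and a non-gaussian state combined with a rapidly varying
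field might add many short resonant episodes coherently.

Our central result is that such strategies gain at most a logarithm.
\emph{For every initial state of electron and bath, entangled or not, every
field, and all times $t$ and $t'$,}
\begin{equation}\label{C}
\Bigl|\sqrt{P_R(t)}-\sqrt{P_R(t')}\Bigr|\le
C\bigl(1+\Delta|t-t'|\bigr)\,g^{-1/4}\sqrt{\ln(2+g)} .
\end{equation}
The bound applies at every stage of the reaction. It thus also excludes
oscillations that set in after a delay, like those found for back ET in
Ref.~\cite{lucke}, once $g$ is large.

The powers of $g$ in Eqs.~(\ref{B}) and (\ref{C}) are the best possible.
Let the electron start in $|L\rangle$, and define
\[
{\cal D}=\inf\max_{0\le t\le2\pi/\Delta}
\bigl|P_L(t)-\cos^2(\Delta t/2)\bigr|,\qquad
{\cal A}=\sup\max_{0\le t\le2\pi/\Delta}P_R(t),
\]
where the infimum and supremum run over all bath states and fields.
\emph{There is a numerical constant $g_0$ such that}
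\begin{equation}\label{D}
cg\le{\cal D}\le Cg\quad(g\le1),\qquad
cg^{-1/2}\le{\cal A}\le Cg^{-1/2}\ln g\quad(g\ge g_0).
\end{equation}
The two upper bounds follow from Eqs.~(\ref{B}) and (\ref{C}). The lower
bounds are derived in Sections~\ref{sec:small} and \ref{sec:large}.

In particular, $\Delta\gtrsim\omega_c$ is not sufficient for coherence,
however the system is prepared. The main example of Ref.~\cite{lucke},
$\Delta=4\omega_c$ and $\lambda=20\,\omega_c$, has $g=1.25$ and lies in the
crossover between the two regimes.

\section{Theory: Bounds on the Exact Dynamics}
\label{sec:theory}

\subsection{Equations of Motion and the Shifted Bath}

Mixed states are represented by purifications, so that it suffices to treat
state vectors. For the freely evolving bath,
\begin{equation}\label{chi}
[B(u),B(u')]=-i\chi(u-u'),\qquad
\chi(h)=M\,\overline{\sin(\omega h)/\omega}.
\end{equation}
Because $\overline{\omega^2}\le\omega_b^2$, we have
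\begin{equation}\label{chibound}
Mh\,(1-\omega_b^2h^2/6)\le\chi(h)\le Mh,\qquad |\chi(h)|\le Mh
\qquad(h\ge0).
\end{equation}

We work in the interaction picture with respect to all terms of $H(t)$
except the tunneling term. This leaves the populations unchanged. Since the
commutator (\ref{chi}) is a number, the bath propagator for
$\sigma_z=\pm1$ is $e^{-iH_Bs}\exp[\mp\frac i2\int_0^s(\epsilon+B)]$ times
a phase that is the same for both signs. The perturbation is therefore
\begin{equation}
V(s)=-\frac\Delta2\bigl[|R\rangle\langle L|\,W(s)+{\rm h.c.}\bigr],\qquad
W(s)=\exp\Bigl(-i\int_0^sdu\,[\epsilon(u)+B(u)]\Bigr).
\end{equation}
For $s>s'$, the Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{WW}
W(s')^\dagger W(s)=\exp\Bigl(-i\int_{s'}^sdu\,[\epsilon(u)+B(u)]
+\frac i2\int_{s'}^sdu\int_0^{s'}du'\chi(u-u')\Bigr).
\end{equation}

Let $U(t,s)$ be the propagator generated by $V$, and let
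$A(t)=\int_0^tds\,V(s)$. Integrating
$U(t,0)=1-i\int_0^tds\,U(t,s)V(s)$ by parts, as in Ref.~\cite{burgarth},
we obtain
\begin{equation}\label{ibp}
U(t,0)=1-iA(t)-\int_0^tds\,U(t,s)V(s)A(s).
\end{equation}
Since $\|V\|=\Delta/2$, every vector $\Psi$ obeys
\begin{equation}\label{master}
\|[U(t,0)-1]\Psi\|\le(1+\Delta t/2)\max_{s\le t}\|A(s)\Psi\| .
\end{equation}
The off-diagonal blocks of $A(t)$ are $-(\Delta/2)K_{[0,t]}$ and its
adjoint, where $K_I=\int_Ids\,W(s)$. The task is to estimate $K_I$.

For a shifted preparation $\Psi=|L\rangle\psi$, the expectation value of
Eq.~(\ref{WW}) has modulus $e^{-S(s-s')}$, with
\[
S(h)=M\,\overline{\kappa(\omega)(1-\cos\omega h)/\omega^2},\qquad
\kappa(\omega)=\coth(\beta\omega/2)/2\omega .
\]
As $\kappa$ is decreasing, Chebyshev's inequality gives
$\overline{\kappa\omega^2}\le\overline\kappa\,\omega_b^2$. Hence
$S(h)\ge\frac12\sigma_B^2h^2(1-\omega_b^2h^2/12)\ge\sigma_B^2h^2/4$
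for $|h|\le1/(3\Delta)$. For any interval of length at most $1/(3\Delta)$,
\[
\|K_I\psi\|^2\le|I|\int_{-\infty}^\infty dh\,e^{-\sigma_B^2h^2/4}
\le\frac{2\sqrt\pi}{3\Delta\sigma_B}.
\]
The interval $[0,t]$ splits into at most $1+3\Delta t$ such pieces.
Since $\sqrt{P_R(t)}\le\|[U(t,0)-1]\Psi\|$, Eq.~(\ref{master}) yields
Eq.~(\ref{A}).

\subsection{The Stiffened Bath}

We first bound the fluctuations in the state (\ref{stiff}). Let $n$ be the
unit vector with components $c_k/\sqrt M$, and let
$\hat\omega={\rm diag}(\omega_k)$. The stiffened bath has the force matrix
$Z=\hat\omega^2+\Omega^2nn^T$. Its thermal state is gaussian, with zero
mean and no symmetrized $x$--$p$ correlations, and
\[
\langle pp^T\rangle=f(Z),\qquad\langle xx^T\rangle=Z^{-1}f(Z),\qquad
f(z)=\tfrac12\sqrt z\,\coth(\beta\sqrt z/2).
\]
Set $\nu=(\Omega^2+\omega_b^2)^{1/2}$, $a=T+\nu/4$ and $b=1/(4\nu)$. Then
$f(z)\le T+\sqrt z/2\le a+bz$, so that as matrices
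\begin{equation}\label{cov}
\langle xx^T\rangle\le aZ^{-1}+b,\qquad\langle pp^T\rangle\le a+bZ .
\end{equation}
For any vectors $w$ and $y$, the Cauchy--Schwarz inequality gives
$[(n+w)\cdot y]^2\le(\Omega^{-2}+|\hat\omega^{-1}w|^2)\,y^TZy$. Choosing
$y=Z^{-1}(n+w)$, we find
\begin{equation}\label{Zinv}
(n+w)^TZ^{-1}(n+w)\le\Omega^{-2}+|\hat\omega^{-1}w|^2 .
\end{equation}

Now $B(s)/\sqrt M=x\cdot\cos(\hat\omega s)n+
p\cdot\hat\omega^{-1}\sin(\hat\omega s)n$.
Equations (\ref{cov}) and (\ref{Zinv}), with $w=[\cos(\hat\omega s)-1]n$,
give
\[
\frac{\langle B(s)^2\rangle}{M}\le
a\Bigl[\Omega^{-2}+\overline{(2-2\cos\omega s)/\omega^2}\Bigr]
+b\Bigl[1+\Omega^2\bigl(\overline{\sin(\omega s)/\omega}\bigr)^2\Bigr]
\le(a+b\Omega^2)(\Omega^{-2}+s^2).
\]
Differentiating $B(s)$ and using $Z^{-1}\le\hat\omega^{-2}$ gives likewise
$\langle\dot B(s)^2\rangle/M\le a+b(\overline{\omega^2}+\Omega^2)$. Both
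prefactors are at most $a+b\nu^2=T+\nu/2$. Thus, for every $\Omega>0$,
\begin{equation}\label{var}
\langle B(s)^2\rangle\le ME\,(\Omega^{-2}+s^2),\qquad
\langle\dot B(s)^2\rangle\le ME,\qquad E=T+\tfrac12(\Omega+\omega_b).
\end{equation}

For the dynamics at $\epsilon=0$ we use, in this subsection only, the
interaction picture with respect to $H_B-\Delta\sigma_x/2$. Equation
(\ref{ibp}) then holds with $V(s)=B(s)\sigma_z(s)/2$ when applied to the
gaussian state $\Psi=|L\rangle\psi$, which has moments of all orders. The
operator $\Sigma(s)=\sigma_z(s-\pi/2\Delta)$ has norm one and satisfies
$\dot\Sigma=\Delta\sigma_z(s)$. Therefore
\[
2\Delta A(s)=B(s)\Sigma(s)-B(0)\Sigma(0)-\int_0^sdu\,\dot B(u)\Sigma(u).
\]
Let $v^2$ and $\dot v^2$ be upper bounds on $\langle B^2\rangle$ and
$\langle\dot B^2\rangle$ in $[0,\tau]$. For hermitian $X$ and $Y$ linear in
the bath variables, Wick's theorem gives
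$\|XY\psi\|^2\le3\langle X^2\rangle\langle Y^2\rangle$. For $t\le\tau$, the
last two terms of Eq.~(\ref{ibp}), acting on $\Psi$, thus have norms at
most
\[
d_1=\frac{2v+\dot v\tau}{2\Delta},\qquad d_2=\frac{\sqrt3}{2}\,v\tau\,d_1 ,
\]
respectively.

We insert Eq.~(\ref{ibp}) into
$P_L=\frac12[1+\langle U\Psi,\sigma_z(t)U\Psi\rangle]$. The zeroth order is
$\cos^2(\Delta t/2)$. The terms linear in $A(t)$ alone vanish because
$\langle B\rangle=0$. What remains is
\begin{equation}\label{second}
|P_L(t)-\cos^2(\Delta t/2)|\le d_2+\tfrac12(d_1+d_2)^2
\le d_1^2+d_2+d_2^2 .
\end{equation}
With $\Omega=1/\tau$, Eq.~(\ref{var}) allows $v^2=2ME\tau^2$ and
$\dot v^2=ME$. In terms of
\[
z=\frac{ME\tau^3}{\Delta}
=\frac g2(\Delta\tau)^2\bigl[1+(2T+\omega_b)\tau\bigr],
\]
this gives $d_1^2\le3.67\,z/(\Delta\tau)$ and $d_2\le2.35\,z$. If $d_2\le1$
and $\Delta\tau\ge\pi$, the right side of Eq.~(\ref{second}) is at most
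$6z$. If $d_2>1$, then $6z>1$ and the same bound is trivial. This proves
Eq.~(\ref{B}).

\subsection{A Bound for All States and Fields}

To prove Eq.~(\ref{C}) we need the operator norm of $K_I$, and no
information about the bath state may be used. We rely on the following
inequality. Let $D(\xi)$ be a strongly continuous family of unitaries,
indexed by a rectangle, with
$D(\xi)D(\xi')=e^{i\theta(\xi,\xi')}D(\xi')D(\xi)$. Let $\Theta$ be the
integral operator with kernel $e^{i\theta(\xi,\xi')}$ on that rectangle.
Then, for every square-integrable function $q$,
\begin{equation}\label{phase}
\Bigl\|\int d\xi\,q(\xi)D(\xi)\Bigr\|^2\le\|\Theta\|\int d\xi\,|q(\xi)|^2 .
\end{equation}
Indeed, the commutation rule implies
$D(\xi)^\dagger D(\xi')=e^{i\theta(\xi',\xi)}D(\xi')D(\xi)^\dagger$. For a
unit vector $\psi$, set $\phi(\xi)=q(\xi)^*D(\xi)^\dagger\psi$. Then
\[
\Bigl\|\int d\xi\,q(\xi)D(\xi)\psi\Bigr\|^2
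=\iint d\xi'd\xi\;e^{i\theta(\xi',\xi)}\langle\phi(\xi'),\phi(\xi)\rangle
\le\|\Theta\|\int d\xi\,\|\phi(\xi)\|^2 ,
\]
which is Eq.~(\ref{phase}). This inequality is akin to the uncertainty
relations for anticommuting observables \cite{gois} and for
Heisenberg--Weyl observables \cite{asadian}. For finitely many modes,
integrals of Weyl operators over curves and surfaces have been studied in
Ref.~\cite{mishra}. Here we need a bound that is uniform in the number of
modes and in the phase of $q$.

Let $I$ have length $t$, with $\omega_bt\le c_0$ for a small numerical
constant $c_0\le1$. We introduce the midpoint $m=(s+s')/2$ and the length
$h=s-s'$. By Eq.~(\ref{WW}),
\[
K_I^\dagger K_I=Y+Y^\dagger,\qquad
Y=\int_Idm\int_0^tdh\;q(m,h)D(m,h),\qquad
D(m,h)=\exp\Bigl(-i\int_{m-h/2}^{m+h/2}du\,B(u)\Bigr).
\]
Here $q$ is a phase factor if $m\pm h/2\in I$, and zero otherwise. The
field enters only through $q$, so it drops out of Eq.~(\ref{phase}). From
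Eq.~(\ref{chi}), the commutation phase of two such operators is
\begin{equation}\label{theta}
\theta=\int_{m-h/2}^{m+h/2}\!du\int_{m'-h'/2}^{m'+h'/2}\!du'\,\chi(u-u')
=Mhh'(m-m')\;\overline{\sinc[\omega(m-m')]\,\sinc(\omega h/2)\,
\sinc(\omega h'/2)},
\end{equation}
where $\sinc z=\sin z/z$.

Consider the strip $m\in I$, $\ell\le h\le2\ell$, with $\ell\le t/2$. We
claim that on this strip
\begin{equation}\label{Theta}
\|\Theta\|\le\frac{C}{M\ell}.
\end{equation}
This is an instance of H\"ormander's estimate for oscillatory integral
operators \cite{hormander}. We give his argument for the present phase in
order to show that $C$ is a numerical constant.

Measure $m$ from the left end of $I$, and put $m=tx$ and $h=\ell y$. Then
$\xi=(x,y)$ lies in $Q=[0,1]\times[1,2]$, and
\[
\theta=\Lambda F(\xi,\xi'),\qquad\Lambda=Mt\ell^2,\qquad
F=yy'(x-x')+F_1 .
\]
We let $\xi'$ range over the larger square
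$Q'=[-\frac12,\frac32]\times[\frac12,\frac52]$. All derivatives of $\sinc$
are bounded by one, and $|\sinc'z|\le|z|/3$. By Eq.~(\ref{theta}), $F_1$
and its derivatives up to fifth order are therefore bounded on $Q\times Q'$
by $C[\overline{(\omega t)^2}+\overline{(\omega t)^5}]\le Cc_0^2$.

For two points $\xi$ and $\tilde\xi$ of $Q$, let
$\Phi(\xi')=F(\xi,\xi')-F(\tilde\xi,\xi')$. The leading term of $F$
contributes to $\nabla\Phi$ the vector
\[
\bigl(-(y-\tilde y)\,y',\;\;y(x-\tilde x)+(y-\tilde y)(\tilde x-x')\bigr).
\]
If its length is $p$, the first component gives $|y-\tilde y|\le2p$, and
the second then gives $|x-\tilde x|\le4p$. Hence
$p\ge|\xi-\tilde\xi|/5$. The term $F_1$ contributes at most
$Cc_0^2|\xi-\tilde\xi|$. We fix $c_0$ so that
$|\nabla\Phi|\ge|\xi-\tilde\xi|/10$ on $Q'$. The derivatives of $\Phi$ of
orders one to four are at most $C|\xi-\tilde\xi|$.

Choose a fixed smooth real function $k$ that equals one on $Q$ and is
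supported inside $Q'$. Let ${\cal T}:L^2(Q')\to L^2(Q)$ have the kernel
$e^{i\Lambda F(\xi,\xi')}k(\xi')$, so that
$\|\Theta\|\le t\ell\|{\cal T}\|$. The kernel of
${\cal T}{\cal T}^\dagger$ is $\int d\xi'\,k^2e^{i\Lambda\Phi}$. The
operator $(i\Lambda|\nabla\Phi|^2)^{-1}\nabla\Phi\cdot\nabla$ leaves
$e^{i\Lambda\Phi}$ invariant. Three integrations by parts with it, together
with the trivial bound, give
\[
\Bigl|\int d\xi'\,k^2e^{i\Lambda\Phi}\Bigr|
\le C\bigl(1+\Lambda|\xi-\tilde\xi|\bigr)^{-3}.
\]
The integral of the right side over either point is at most
$C/\Lambda^2$. Schur's test gives $\|{\cal T}\|\le C/\Lambda$, and
Eq.~(\ref{Theta}) follows.

The strip has area $t\ell$. By Eqs.~(\ref{phase}) and (\ref{Theta}), its
contribution to $Y$ has norm at most $C(t/M)^{1/2}$, whatever the value of
$\ell$. Let $j$ be the least nonnegative integer with
$2^j\ge(Mt^3)^{1/2}$, and use the $j$ strips with $\ell=t/2,\dots,t/2^j$.
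The remaining region $h\le t/2^j$ contributes at most its area, which does
not exceed $(t/M)^{1/2}$. Altogether,
\begin{equation}\label{K}
\|K_I\|^2\le C\,(t/M)^{1/2}\ln(2+Mt^3)\qquad(|I|=t\le c_0/\omega_b).
\end{equation}

Finally, set
\[
t_0=\frac{c_0}{\max(\Delta,\omega_b)},\qquad
G=\frac{M}{\max(\Delta,\omega_b)^3}.
\]
The right side of Eq.~(\ref{K}) increases with $t$. For $t\le t_0$,
Eq.~(\ref{master}) thus gives
$\|U(t,0)-1\|\le C\Delta t_0\,G^{-1/4}\sqrt{\ln(2+G)}$. The amplitude
$\sqrt{P_R}$ is the norm of a projection of the state, so it changes by no
more than this amount. As the state and the field are arbitrary, any time
can be taken as the origin. Adding the changes over steps of length at most
$t_0$, we arrive at
\begin{equation}\label{general}
\Bigl|\sqrt{P_R(t)}-\sqrt{P_R(t')}\Bigr|\le
C\Delta\bigl(t_0+|t-t'|\bigr)\,G^{-1/4}\sqrt{\ln(2+G)} .
\end{equation}
Condition (\ref{adiab}) has not been used in this subsection. When it
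holds, $g/125\le G\le g$, and Eq.~(\ref{general}) implies Eq.~(\ref{C}).

\subsection{The Unavoidable Error at Small $g$}
\label{sec:small}

We now show that ${\cal D}\ge cg$ for $g\le1$. The idea is that a free
oscillation saturates the speed limit of Mandelstam and Tamm \cite{mt}, so
that time lost off resonance cannot be recovered.

Write the state as
$\cos\varphi\,|L\rangle\,l+\sin\varphi\,|R\rangle\,r$, with unit bath
vectors $l$ and $r$ and with $\varphi(0)=0$. Define $\eta=\|iWl-r\|$. For
$0<\varphi<\pi/2$, the Schr\"odinger equation gives
\begin{align*}
\dot\varphi&=\tfrac\Delta2\,{\rm Re}\langle r,iWl\rangle
=\tfrac\Delta2(1-\eta^2/2),\\
\dot r&=\tfrac\Delta2\cot\varphi\,\bigl[iWl-(1-\eta^2/2)\,r\bigr],\qquad
\dot l=\tfrac\Delta2\tan\varphi\,\bigl[iW^\dagger r+(1-\eta^2/2)\,l\bigr].
\end{align*}
Both square brackets have norm at most $\eta$. The lag
$\Delta s/2-\varphi(s)$ never decreases. Let $\delta\in[0,\frac12]$ be its
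value at $s=1/\Delta$. Then
\[
\sin^2(1/2)-P_R(1/\Delta)=\sin\delta\,\sin(1-\delta)\ge c\delta .
\]
It suffices to prove $\delta\ge cg$. Since $g\le1$, we may assume that
$\delta$ is below any fixed numerical constant, in particular
$\delta\le1/6$.

In the window $2/(3\Delta)\le s\le1/\Delta$ we have
$1/6\le\varphi\le1/2$ and $\int ds\,\eta^2\le4\delta/\Delta$. By the
equations above and the Cauchy--Schwarz inequality, $l$ and $r$ vary there
by at most $C\sqrt\delta$. Divide the window into five equal parts. In the
first, third and fifth, choose times $s_1,s_2,s_3$ with
$\eta(s_j)^2\le60\,\delta$. With $l_1=l(s_1)$, it follows that
$\|iW(s_j)l_1-r(s_1)\|\le C\sqrt\delta$ for all three times.

The unitaries $D_1=W(s_1)^\dagger W(s_2)$ and $D_2=W(s_2)^\dagger W(s_3)$
therefore satisfy
\[
\|(D_j-1)l_1\|=\|(D_j^\dagger-1)l_1\|\le C\sqrt\delta .
\]
We take the expectation value in $l_1$ of the identity
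\[
[D_1-1,D_2-1]=(e^{i\theta}-1)D_2D_1 .
\]
The left side is at most $C\delta$ in modulus, while
$|\langle D_2D_1\rangle|\ge1-C\sqrt\delta\ge1/2$. Hence
$|e^{i\theta}-1|\le C\delta$.

On the other hand,
$|\theta|=\int_{s_1}^{s_2}du\int_{s_2}^{s_3}du'\,\chi(u'-u)$. Both
intervals are at least $1/(15\Delta)$ long, and their total length is at
most $1/(3\Delta)$. By Eqs.~(\ref{adiab}) and (\ref{chibound}),
$Mh/2\le\chi(h)\le Mh$ on this range. Thus $cg\le|\theta|\le g\le1$, and
$\delta\ge cg$ as claimed.

\subsection{The Attainable Transfer at Large $g$}
\label{sec:large}

It remains to show that ${\cal A}\ge cg^{-1/2}$. Take the state
(\ref{stiff}) with $\Omega=\Delta$ and $T\le\Delta$, and let $t=1/\Delta$.
By Eq.~(\ref{var}), $\langle B(s)^2\rangle\le\gamma^2\equiv8g\Delta^2$ for
$s\le t$. We apply the field
\[
\epsilon(u)=\epsilon_0+\frac12\int_0^udu'\,\chi(u'),
\]
which follows the mean relaxation of the gap. By the equivalence of fields
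and displacements \cite{lucke}, one may instead shift the stiffened state
to the minimum of the donor surface and use the static bias
$\lambda+\epsilon_0$.

With $h=s-s'$, Eq.~(\ref{WW}) gives
$\langle W(s')^\dagger W(s)\rangle=e^{-i\epsilon_0h-i\vartheta-S}$, where
\[
|\vartheta|=\frac12\Bigl|\int_{s'}^sdu\int_{s'}^udu'\chi(u-u')\Bigr|
\le\frac{M|h|^3}{12},\qquad
0\le S=\frac12\Bigl\langle\Bigl(\int_{s'}^sdu\,B(u)\Bigr)^2\Bigr\rangle
\le\frac{\gamma^2h^2}{2}.
\]
We average $\|K_{[0,t]}\psi\|^2$ over a centered gaussian distribution of
$\epsilon_0$ with variance $\gamma^2$. Using
$e^{-S}\cos\vartheta\ge1-S-\vartheta^2/2$, we find that the average is at
least
\[
\int_0^t\!\!\int_0^tds\,ds'\,e^{-\gamma^2h^2/2}
\Bigl(1-\frac{\gamma^2h^2}{2}-\frac{M^2h^6}{288}\Bigr)
\ge\frac{\sqrt{2\pi}\,t}{\gamma}
\Bigl(\frac12-\frac{15M^2}{288\gamma^6}\Bigr)-\frac2{\gamma^2}.
\]
Since $\gamma t=\sqrt{8g}$ and $M^2/\gamma^6=1/(512g)$, this exceeds
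$t/\gamma$ for large $g$. For some value of $\epsilon_0$, therefore,
$\|A(t)\Psi\|^2\ge\Delta/(4\gamma)=(128g)^{-1/2}$.

The higher orders in $\Delta$ do not spoil this estimate. In
Eq.~(\ref{ibp}), $A(t)\Psi$ lies in the $R$ sector. The vector
$V(s)A(s)\Psi$ lies in the $L$ sector, and by Eq.~(\ref{K}) its norm is at
most $C\Delta g^{-1/4}\sqrt{\ln g}$. By Eq.~(\ref{C}), the block of
$U(t,s)$ leading from $L$ to $R$ has norm at most
$Cg^{-1/4}\sqrt{\ln g}$. Hence
\[
\sqrt{P_R(1/\Delta)}\ge(128g)^{-1/4}-Cg^{-1/2}\ln g\ge cg^{-1/4}
\]
for $g\ge g_0$. This completes the proof of Eq.~(\ref{D}).

\section{Arbitrary Preparations in Nonadiabatic Electron Transfer}
\label{sec:nonad}

Equation (\ref{general}) also holds for $\Delta\ll\omega_c$. For the ohmic
bath one then has $G=M/\omega_b^3\approx\alpha/14$, so that
\begin{equation}
\Bigl|\sqrt{P_R(t)}-\sqrt{P_R(t')}\Bigr|\le
C\Delta\bigl(\omega_c^{-1}+|t-t'|\bigr)\,\alpha^{-1/4}
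\sqrt{\ln(2+\alpha)} .
\end{equation}
For a thermal bath, the loss of coherence at strong friction is well known
\cite{leggett}. The present bound shows that, at large $\alpha$, no bath
state or bias field can restore large oscillations at the bare frequency
$\Delta$. We do not claim that the power of $\alpha$ is optimal.

\section{Concluding Remarks}

Within the spin-boson model of adiabatic ET, large oscillations at the
electronic frequency can be prepared when $M\ll\Delta^3$ and cannot be
prepared when $M\gg\Delta^3$. For an ohmic solvent the dividing line is
$\lambda\omega_c^2\sim\Delta^3$. Shifted thermal states stop short of this
line because their width is fixed. Stiffened thermal states reach it for
$T\lesssim\Delta$, and the commutator of the polarization prevents any
other state from passing it. The criterion involves the bath only through
the first moment of its spectral density, which can be obtained from
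molecular dynamics simulations.

Some limitations should be noted. The constants have not been optimized,
so the bounds say little about the crossover $g\sim1$. We do not know
whether the logarithm in Eq.~(\ref{D}) is needed. Equation (\ref{C}) forces
a population swing of order one to last at least
$c\,g^{1/4}/(\Delta\sqrt{\ln g})$ at large $g$, but it does not exclude
slower oscillations. The proofs assume a harmonic bath with linear coupling
that is neither measured nor stiffened during the reaction. Finally, we
have not identified a molecular precursor with the stiffness required in
Eq.~(\ref{stiff}). Our results specify what such a precursor has to
provide, and for which compounds it is worth looking for one.

\end{document}
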